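\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Relative entropy and the \\ quantum reverse Young conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove the reverse Young inequality, with its sharp constant, for the convolution on every irreducible subfactor planar algebra and, more generally, on every Frobenius von Neumann algebra.
This settles a conjecture of Huang, Liu and Wu.
The proof uses the joint convexity of quantum relative entropy to produce a remainder term, from which we determine the cases of equality and obtain a stability estimate that does not depend on the algebra.
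\end{abstract}

\section{Introduction}

Let $G$ be a finite group, and let $p,q,r$ be positive real numbers satisfying
\begin{equation}\label{eq:exponents}
 1+\frac1r=\frac1p+\frac1q.
\end{equation}
When $p,q,r\geqslant1$, \textbf{Young's inequality} states that $\|x*y\|_r\leqslant\|x\|_p\|y\|_q$ for all functions $x,y$ on $G$.
When $p,q,r\leqslant1$ and the functions are non-negative, the inequality changes direction, and it is then called the \textbf{reverse Young inequality}.
On $\R^n$, the reverse inequality goes back to Leindler~\cite{Leindler}, and its best constant was found by Brascamp and Lieb~\cite{BrascampLieb}; see also \cite{Barthe}.
For locally compact groups, we refer to Satomi~\cite[Theorem~2.4]{Satomi} and to the recent work of Wu and Yang~\cite{WuYang}.

In quantum Fourier analysis~\cite{JJLRW}, functions are replaced by operators and summation by a trace.
Let $\cM$ be a von Neumann algebra with identity $I$ and a faithful normal finite trace $\tau$, which need not be normalised.
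We call $(\cM,\tau,*)$ a \textbf{convolution algebra} with constant $k>0$ if $*\colon\cM\times\cM\to\cM$ is a bilinear map such that
\begin{itemize}
 \item[(C1)] $x*y\geqslant0$ whenever $x,y\geqslant0$;
 \item[(C2)] $\tau(x*y)=k\,\tau(x)\tau(y)$ for all $x,y\in\cM$;
 \item[(C3)] $x*I=I*x=k\,\tau(x)I$ for all $x\in\cM$.
\end{itemize}
Neither associativity nor commutativity of $*$ is required.
For $p>0$, we write $\|x\|_p=\tau(|x|^p)^{1/p}$.

The principal example is the $2$-box space $\mathcal P_{2,\pm}$ of an irreducible subfactor planar algebra~\cite{Jones} of index $\delta^2$.
Here $\tau$ is the unnormalised Markov trace, $k=\delta^{-1}$, and (C1) is Liu's Schur product theorem~\cite[Theorem~4.1]{Liu}.
Huang, Liu and Wu~\cite{HLW} placed this example, together with fusion rings, in the class of \textbf{Frobenius von Neumann algebras}.
Every such algebra is a convolution algebra, as we check in Section~\ref{sec:algebras}.

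The forward inequality is well understood in this setting.
Jiang, Liu and Wu proved that
\[
 \|x*y\|_r\leqslant\delta^{-1}\|x\|_p\|y\|_q
\]
for subfactor planar algebras when $p,q,r\geqslant1$ \cite[Theorem~4.13]{JLW16}, and they later described the extremal pairs \cite[Section~5]{JLW19}.
The inequality was extended to fusion bialgebras by Liu, Palcoux and Wu \cite[Theorem~5.11]{LPW}, and to Frobenius von Neumann algebras in \cite{HLW}.

The proof in \cite{HLW} uses duality and interpolation between $L^p$ spaces with $p\geqslant1$, and it does not reach the reverse range.
Huang, Liu and Wu obtained weaker reverse inequalities and left the sharp form as a conjecture; see \cite{HLW} and the open problems in \cite[Section~8]{Huang}.
Two limiting cases were known.
One is the sum set estimate \cite[Theorem~4.1]{JLW19}, which says that the support of a convolution of non-zero positive operators is at least as large as that of either factor.
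The other is the entropic convolution inequality of \cite{HLW}, which makes the same assertion for entropy.

A \textbf{density} is a positive element $X\in\cM$ with $\tau(X)=1$, and its \textbf{von Neumann entropy} is $H(X):=-\tau(X\log X)$.
We prove the conjecture in a stronger form, with a remainder expressed in terms of entropy.

\begin{theorem}\label{thm:main}
Let $(\cM,\tau,*)$ be a convolution algebra with constant $k$, let $x,y\in\cM$ be positive and non-zero, and let $p,q,r\in(0,1]$ satisfy \eqref{eq:exponents}.
Define the densities
\[
 X:=\frac{x^p}{\tau(x^p)},\qquad
 Y:=\frac{y^q}{\tau(y^q)},\qquad
 Z:=k^{-1}X*Y,
\]
and write $\alpha:=H(Z)-H(X)$ and $\beta:=H(Z)-H(Y)$.
Then $\alpha,\beta\geqslant0$ and
\begin{equation}\label{eq:remainder}
 \log\frac{\|x*y\|_r}{k\|x\|_p\|y\|_q}
 \geqslant
 \Bigl(\frac1p-1\Bigr)\alpha+\Bigl(\frac1q-1\Bigr)\beta.
\end{equation}
Furthermore, there exist $a>0$ and projections $e,f,g\in\cM$ such that
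\begin{equation}\label{eq:flat}
 \max\bigl\{\|X-a^{-1}e\|_1,\ \|Y-a^{-1}f\|_1,\ \|Z-a^{-1}g\|_1\bigr\}
 \leqslant6\sqrt{\alpha+\beta}.
\end{equation}
\end{theorem}

For Frobenius von Neumann algebras, the assertion $\alpha,\beta\geqslant0$ is the entropic convolution inequality of \cite{HLW}, and \eqref{eq:flat} is a quantitative refinement of it.

To prove \eqref{eq:remainder}, we express each of the three quasi-norms through an entropy and a relative entropy, and we compare the relative entropies by joint convexity.
The link between Young-type inequalities and entropy is classical for functions; see \cite{CarlenCordero,DemboCoverThomas,LCCV}.
To prove \eqref{eq:flat}, we write $X$ and $Y$ as averages of normalised spectral projections.
This bounds the spectrum of $Z$ in terms of the larger of two independent random traces, by an argument modelled on O'Neil's convolution lemma~\cite{ONeil}.

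The right-hand side of \eqref{eq:remainder} is non-negative, so the conjecture of Huang, Liu and Wu follows.

\begin{corollary}[Quantum reverse Young conjecture]\label{cor:young}
Let $p,q,r\in(0,1]$ satisfy \eqref{eq:exponents}.
Then all positive elements $x,y$ of a convolution algebra with constant $k$ satisfy
\begin{equation}\label{eq:young}
 \|x*y\|_r\geqslant k\|x\|_p\|y\|_q.
\end{equation}
In particular, if $\mathcal P$ is an irreducible subfactor planar algebra of index $\delta^2$, then $\|x*y\|_r\geqslant\delta^{-1}\|x\|_p\|y\|_q$ for all positive $x,y\in\mathcal P_{2,\pm}$.
\end{corollary}

The constant is sharp in every convolution algebra, since equality holds for $x=y=I$.
Combining \eqref{eq:remainder} with \eqref{eq:flat} describes all pairs for which equality holds, or nearly holds.

\begin{corollary}[Equality and stability]\label{cor:equality}
In the setting of Theorem~\ref{thm:main}, suppose that $p,q<1$, and set $\theta:=\min\{1/p,1/q\}-1$.
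If
\[
 \|x*y\|_r\leqslant(1+\varepsilon)k\|x\|_p\|y\|_q,
\]
then the left-hand side of \eqref{eq:flat} is at most $6\sqrt{\varepsilon/\theta}$.
Equality holds in \eqref{eq:young} if and only if $x$, $y$ and $x*y$ are scalar multiples of three projections of the same trace.
\end{corollary}

The square root cannot be replaced by a higher power of $\varepsilon$.
Indeed, on the group of order two, take $x=y=(1+s,1-s)$.
The ratio of the two sides of \eqref{eq:young} is a smooth even function of $s$ near zero, and so it equals $1+O(s^2)$.
On the other hand, the distance from $X$ to the multiples of projections is $p|s|+O(s^2)$.

Corollary~\ref{cor:young} also applies to association schemes; see \cite[Chapter~2]{BCN} for the terminology.
The Bose--Mesner algebra of a symmetric scheme on $v$ points, equipped with the matrix trace and the entrywise product, is a convolution algebra with constant $1/v$.
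Hence the multiplicities $m_i$ and the Krein parameters $q_{ij}^{\ell}$ satisfy
\[
 \Bigl(\sum_{\ell}m_\ell\Bigl(\sum_{i,j}q_{ij}^{\ell}x_iy_j\Bigr)^{r}\Bigr)^{1/r}
 \geqslant
 \Bigl(\sum_im_ix_i^p\Bigr)^{1/p}\Bigl(\sum_jm_jy_j^q\Bigr)^{1/q}
\]
for all non-negative real numbers $x_i$ and $y_j$.

Section~\ref{sec:algebras} collects what we need about convolution algebras, relative entropy and rearrangements.
In Section~\ref{sec:densities}, we first bound the spectrum of a convolution and show that a small gain in entropy forces a nearly flat spectrum.
We then compare relative entropies and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:equality}.

\section{Convolution algebras}\label{sec:algebras}

Throughout, $\|\cdot\|$ denotes the operator norm, logarithms are natural, and $0\log0=0$.
We write $d:=\tau(I)$.

A Frobenius von Neumann $k$-algebra \cite[Section~3.1]{HLW} carries a bilinear convolution satisfying (C1) and (C2), which maps $\cM\times\cM$ into $\cM$ by \cite[Section~3.2]{HLW}.
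It also has an \textbf{antipode} $\rho$, that is, a trace-preserving anti-$*$-isomorphism of $\cM$ such that
\[
 \tau\bigl((x*y)z\bigr)=\tau\bigl((\rho(z)*x)\rho(y)\bigr)
 \qquad\text{for all }x,y,z\in\cM.
\]
Setting $y=I$ gives $\tau((x*I)z)=k\,\tau(x)\tau(z)$ for all $z$, and so $x*I=k\,\tau(x)I$.
Setting $x=I$ now gives $\tau((I*y)z)=k\,\tau(y)\tau(z)$ for all $z$, and so $I*y=k\,\tau(y)I$.
Thus (C3) holds.
The $2$-box space of an irreducible subfactor planar algebra of index $\delta^2$ is a Frobenius von Neumann $\delta^{-1}$-algebra \cite[Section~3.1]{HLW}.

Let $(\cM,\tau,*)$ be any convolution algebra.
Replacing $*$ by $k^{-1}*$ does not change the assertions of Theorem~\ref{thm:main}, so we assume from now on that $k=1$.

\begin{lemma}\label{lem:projections}
The convolution is jointly continuous in the operator norm.
Moreover, if $e,f\in\cM$ are projections with traces $a,b$, and if $0\leqslant w\leqslant I$ and $\tau(w)=t$, then
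\[
 \tau\bigl((e*f)w\bigr)\leqslant\min\{ab,at,bt\}.
\]
\end{lemma}

\begin{proof}
For positive $x,y$, conditions (C1) and (C3) give
\[
 0\leqslant x*y\leqslant\|y\|\,(x*I)=\|y\|\tau(x)I
 \quad\text{and}\quad
 x*y\leqslant\|x\|\tau(y)I.
\]
Every element of $\cM$ is a combination of four positive elements of no larger norm, with coefficients of modulus one.
The bilinear map $*$ is therefore bounded.
Taking $x=e$ and $y=f$ gives the bounds $at$ and $bt$, and (C2) gives the bound $ab$.
\end{proof}

For positive invertible $u,w\in\cM$, the \textbf{relative entropy} is
\[
 D(u\,\|\,w):=\tau(u\log u-u\log w).
\]
It is homogeneous of degree one in the pair $(u,w)$, so its joint convexity can be stated as in part (ii) below.

\begin{proposition}[{\cite{Araki,Lindblad}; see also \cite[Chapter~5]{OhyaPetz}}]\label{prop:relative}
The following statements hold for positive invertible elements of $\cM$.
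\begin{itemize}
 \item[(i)] If $\tau(u)=\tau(w)=1$, then $D(u\,\|\,w)\geqslant0$.
 \item[(ii)] For finite sums, $D\bigl(\sum_iu_i\,\|\,\sum_iw_i\bigr)\leqslant\sum_iD(u_i\,\|\,w_i)$.
\end{itemize}
\end{proposition}

Let $X\in\cM$ be positive, and for $s\geqslant0$ let $e_s:=\one_{(s,\infty)}(X)$ be the corresponding spectral projection.
The \textbf{decreasing rearrangement} of $X$ is the non-increasing function
\begin{equation}\label{eq:rearrangement}
 \mu_X(t):=\int_0^\infty\one_{\{\tau(e_s)>t\}}\,ds,
 \qquad 0<t<d.
\end{equation}
We have $\mu_X(t)>s$ if and only if $t<\tau(e_s)$.
Hence $X$ and $\mu_X$ have the same distribution, in the following sense.

\begin{proposition}[{see \cite[Section~2]{FackKosaki}}]\label{prop:distribution}
If $X\in\cM$ is positive and $F$ is a bounded Borel function on $[0,\|X\|]$, then
\[
 \tau\bigl(F(X)\bigr)=\int_0^dF\bigl(\mu_X(t)\bigr)\,dt.
\]
\end{proposition}

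\section{Densities and convolution inequalities}\label{sec:densities}

The first two subsections concern the entropy gained by convolving two densities.
The third relates this gain to the quasi-norms in Theorem~\ref{thm:main}.

\subsection{Majorisation and random traces}

A \textbf{profile} is a bounded non-increasing function $\varphi\colon(0,d)\to[0,\infty)$ with integral one.
Its entropy is $h(\varphi):=-\int_0^d\varphi\log\varphi$.
By Proposition~\ref{prop:distribution}, the rearrangement of a density $X$ is a profile, and $h(\mu_X)=H(X)$.
A profile $\psi$ is \textbf{majorised} by a profile $\varphi$, written $\psi\prec\varphi$, if
\[
 \int_0^t\psi\leqslant\int_0^t\varphi
 \qquad\text{for all }t\in(0,d).
\]

The next lemma is the continuous form of a known estimate for probability vectors; compare \cite{HoVerdu}.

\begin{lemma}\label{lem:pinsker}
If $\psi\prec\varphi$, then $h(\psi)-h(\varphi)\geqslant\frac12\|\varphi-\psi\|_1^2$.
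\end{lemma}

\begin{proof}
For $0<c<1$, the profiles $(1-c)\varphi+c/d$ and $(1-c)\psi+c/d$ satisfy the same hypothesis, and they converge uniformly to $\varphi$ and $\psi$ as $c\to0$.
We may therefore assume that $\varphi$ and $\psi$ are bounded away from zero.
Then
\[
 h(\psi)-h(\varphi)
 =\int_0^d\varphi\log\frac{\varphi}{\psi}+\int_0^d(\varphi-\psi)\log\psi.
\]
The first integral is at least $\frac12\|\varphi-\psi\|_1^2$, by Pinsker's inequality.
For the second, let $\lambda_0:=\inf\log\psi$.
Since $\varphi-\psi$ has integral zero,
\[
 \int_0^d(\varphi-\psi)\log\psi
 =\int_{\lambda_0}^\infty\Bigl(\int_{\{\log\psi>\lambda\}}(\varphi-\psi)\Bigr)\,d\lambda.
\]
Each set $\{\log\psi>\lambda\}$ is an initial interval of $(0,d)$, so each inner integral is non-negative.
\end{proof}

For $0<a\leqslant d$, let $\chi_a:=a^{-1}\one_{(0,a)}$ be the flat profile of width $a$.
Given a random variable $T$ with values in $(0,d]$ and $\E[1/T]<\infty$, we define the profile $\varphi_T:=\E[\chi_T]$.
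It satisfies
\begin{equation}\label{eq:primitive}
 \int_0^t\varphi_T=\E\bigl[c_t(T)\bigr],
 \qquad\text{where}\qquad
 c_t(u):=\min\{1,t/u\}.
\end{equation}

Let $X$ be a density, with spectral projections $e_s$ as in \eqref{eq:rearrangement}.
Since $\int_0^\infty\tau(e_s)\,ds=\tau(X)=1$, there is a random variable $S$ on $[0,\|X\|)$ with probability density $s\mapsto\tau(e_s)$.
We call $A:=\tau(e_S)$ a \textbf{random trace} of $X$.
It satisfies $\E[1/A]=\|X\|$, and for $0<t<d$ we have
\begin{equation}\label{eq:random-trace}
 \varphi_A(t)
 =\int_0^{\|X\|}\frac{\one_{\{t<\tau(e_s)\}}}{\tau(e_s)}\,\tau(e_s)\,ds
 =\mu_X(t).
\end{equation}

\subsection{The spectrum of a convolution}

By (C1) and (C2), the convolution of two densities is a density.
Its profile is controlled by the maximum of their random traces.

\begin{theorem}\label{thm:maximum}
Let $X$ and $Y$ be densities with independent random traces $A$ and $B$.
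Set $Z:=X*Y$ and $M:=\max\{A,B\}$.
Then
\[
 \mu_Z\prec\varphi_M,\qquad
 \varphi_M\prec\mu_X
 \qquad\text{and}\qquad
 \varphi_M\prec\mu_Y.
\]
\end{theorem}

\begin{proof}
The function $c_t$ is non-increasing, so the last two relations follow from \eqref{eq:primitive} and \eqref{eq:random-trace}.

For the first, fix $t\in(0,d)$ and let $\lambda:=\mu_Z(t)$.
By Proposition~\ref{prop:distribution},
\[
 \tau\bigl(\one_{(\lambda,\infty)}(Z)\bigr)\leqslant t\leqslant\tau\bigl(\one_{[\lambda,\infty)}(Z)\bigr).
\]
Hence some convex combination $w$ of these two projections has trace $t$.
We have $0\leqslant w\leqslant I$ and $(Z-\lambda I)w=(Z-\lambda I)_+$, and therefore
\begin{equation}\label{eq:test}
 \tau(Zw)=\lambda t+\int_0^d(\mu_Z-\lambda)_+=\int_0^t\mu_Z.
\end{equation}

Let $e_s$ and $f_s$ be the spectral projections of $X$ and $Y$ for the interval $(s,\infty)$.
The finite sums
\[
 X_n:=\frac1n\sum_{i\geqslant1}e_{i/n}
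 \qquad\text{and}\qquad
 Y_n:=\frac1n\sum_{j\geqslant1}f_{j/n}
\]
lie within $1/n$ of $X$ and $Y$ in the operator norm.
Write $\kappa(a,b):=\min\{ab,at,bt\}$, which is non-decreasing in each variable.
Since $\tau(e_s)$ and $\tau(f_s)$ are non-increasing in $s$, Lemma~\ref{lem:projections} gives
\begin{align*}
 \tau\bigl((X_n*Y_n)w\bigr)
 &\leqslant\frac1{n^2}\sum_{i,j\geqslant1}\kappa\bigl(\tau(e_{i/n}),\tau(f_{j/n})\bigr)\\
 &\leqslant\int_0^\infty\!\!\int_0^\infty\kappa\bigl(\tau(e_s),\tau(f_u)\bigr)\,ds\,du\\
 &=\E\Bigl[\frac{\kappa(A,B)}{AB}\Bigr]
 =\E\bigl[c_t(M)\bigr].
\end{align*}
As $n\to\infty$, the left-hand side tends to $\tau(Zw)$.
Now \eqref{eq:primitive} and \eqref{eq:test} show that $\int_0^t\mu_Z\leqslant\int_0^t\varphi_M$.
\end{proof}

If little entropy is gained, then the profile of $M$ is close to those of both $A$ and $B$.
Since $A$ and $B$ are independent, this forces them to be nearly constant.

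\begin{corollary}\label{cor:flat}
Let $X$ and $Y$ be densities, let $Z:=X*Y$, and write $\alpha:=H(Z)-H(X)$ and $\beta:=H(Z)-H(Y)$.
Then $\alpha,\beta\geqslant0$, and \eqref{eq:flat} holds for some $a>0$ and some spectral projections $e,f,g$ of $X,Y,Z$, respectively.
\end{corollary}

\begin{proof}
We keep the notation of Theorem~\ref{thm:maximum}.
That theorem and Lemma~\ref{lem:pinsker} give $H(Z)\geqslant h(\varphi_M)$, and hence
\[
 \alpha\geqslant\tfrac12\|\mu_X-\varphi_M\|_1^2
 \qquad\text{and}\qquad
 \beta\geqslant\tfrac12\|\mu_Y-\varphi_M\|_1^2.
\]
In particular, $\alpha,\beta\geqslant0$.
With $\eta:=\sqrt{\alpha+\beta}$, we obtain
\begin{equation}\label{eq:close}
 \|\mu_X-\varphi_M\|_1+\|\mu_Y-\varphi_M\|_1
 \leqslant\sqrt{2\alpha}+\sqrt{2\beta}\leqslant2\eta.
\end{equation}
Since $\mu_Z\prec\mu_X$, Lemma~\ref{lem:pinsker} also gives $\|\mu_Z-\mu_X\|_1\leqslant\sqrt{2\alpha}$.
Thus
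\begin{equation}\label{eq:three-close}
 \|\mu_Y-\mu_X\|_1\leqslant2\eta
 \qquad\text{and}\qquad
 \|\mu_Z-\mu_X\|_1\leqslant2\eta.
\end{equation}

Let $a\in(0,d]$ be a median of $A$, and take $t:=a/2$.
The difference of two profiles has integral zero, so its integral over $(0,t)$ is at most half of its $L^1$ norm.
As $c_t(M)=\min\{c_t(A),c_t(B)\}$, it follows from \eqref{eq:primitive}, \eqref{eq:random-trace} and \eqref{eq:close} that
\[
 \E\bigl|c_t(A)-c_t(B)\bigr|
 =\int_0^t(\mu_X-\varphi_M)+\int_0^t(\mu_Y-\varphi_M)
 \leqslant\eta.
\]
The function $c_t$ is monotone, so $c_t(a)=\frac12$ is a median of $c_t(A)$.
It therefore minimises $\E|c_t(A)-c|$ over all constants $c$.
Conditioning on $B$, which is independent of $A$, we deduce that
\begin{equation}\label{eq:median}
 \E\bigl|c_t(A)-\tfrac12\bigr|\leqslant\eta.
\end{equation}

Next, for every $u\in(0,d]$,
\begin{equation}\label{eq:widths}
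 \|\chi_u-\chi_a\|_1
 =2\Bigl(1-\frac{\min\{u,a\}}{\max\{u,a\}}\Bigr)
 \leqslant4\bigl|c_t(u)-\tfrac12\bigr|.
\end{equation}
Indeed, equality holds when $u\geqslant a$.
When $u\leqslant a$, the right-hand side equals $2\min\{1,a/u-1\}$, which is at least $2(1-u/a)$.
Since $\mu_X=\E[\chi_A]$, inequalities \eqref{eq:median} and \eqref{eq:widths} imply that $\|\mu_X-\chi_a\|_1\leqslant4\eta$.
By \eqref{eq:three-close}, we then have $\|\mu_W-\chi_a\|_1\leqslant6\eta$ for each $W\in\{X,Y,Z\}$.

For each such $W$, let $P_W:=\one_{(1/(2a),\infty)}(W)$.
The profile $\chi_a$ takes only the values $0$ and $a^{-1}$, so Proposition~\ref{prop:distribution} gives
\[
 \|W-a^{-1}P_W\|_1
 =\int_0^d\dist\bigl(\mu_W(s),\{0,a^{-1}\}\bigr)\,ds
 \leqslant\|\mu_W-\chi_a\|_1\leqslant6\eta.
\]
We take $e:=P_X$, $f:=P_Y$ and $g:=P_Z$.
\end{proof}

\subsection{Relative entropy and quasi-norms}

We shall use the Gibbs variational principle in the following form.

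\begin{lemma}\label{lem:gibbs}
Let $s>0$, let $w\in\cM$ be positive and invertible, and let $W$ be an invertible density.
Then
\[
 \log\|w\|_s\geqslant\Bigl(\frac1s-1\Bigr)H(W)-D(W\,\|\,w),
\]
with equality when $W=w^s/\tau(w^s)$.
\end{lemma}

\begin{proof}
Since $\tau(W\log w)=-H(W)-D(W\,\|\,w)$, we have
\begin{align*}
 D\bigl(W\,\|\,w^s/\tau(w^s)\bigr)
 &=-H(W)-s\,\tau(W\log w)+s\log\|w\|_s\\
 &=(s-1)H(W)+s\,D(W\,\|\,w)+s\log\|w\|_s.
\end{align*}
The left-hand side is non-negative by Proposition~\ref{prop:relative}(i), and it vanishes when $W=w^s/\tau(w^s)$.
\end{proof}

The operators $X*Y$ and $x*y$ in Theorem~\ref{thm:main} need not commute.
However, when $x$ and $y$ have finite spectrum, both are linear combinations of the same positive elements, and this is enough to bound their relative entropy.

\begin{lemma}\label{lem:processing}
Let $x,y\in\cM$ be positive and invertible with finite spectrum.
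Let $X$ and $Y$ be invertible densities that are functions of $x$ and $y$, respectively.
Then $x*y$ and $X*Y$ are invertible, and
\[
 D(X*Y\,\|\,x*y)\leqslant D(X\,\|\,x)+D(Y\,\|\,y).
\]
\end{lemma}

\begin{proof}
If $x,y\geqslant cI$ with $c>0$, then $x*y\geqslant c^2dI$ by (C1) and (C3).
Thus $x*y$ is invertible, and so is $X*Y$ for the same reason.

Write the spectral decompositions as
\[
 x=\sum_ix_ie_i,\qquad X=\sum_i\xi_ie_i,\qquad
 y=\sum_jy_jf_j,\qquad Y=\sum_j\zeta_jf_j,
\]
where the sums are finite and all coefficients are positive.
For $\varepsilon>0$, the element $w_{ij}:=e_i*f_j+\varepsilon I$ is positive and invertible, by (C1).
Proposition~\ref{prop:relative}(ii) gives
\begin{align*}
 D\Bigl(\sum_{i,j}\xi_i\zeta_jw_{ij}\,\Big\|\,\sum_{i,j}x_iy_jw_{ij}\Bigr)
 &\leqslant\sum_{i,j}D(\xi_i\zeta_jw_{ij}\,\|\,x_iy_jw_{ij})\\
 &=\sum_{i,j}\xi_i\zeta_j\,\tau(w_{ij})\log\frac{\xi_i\zeta_j}{x_iy_j}.
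\end{align*}
As $\varepsilon\to0$, the two arguments on the left converge in norm to the invertible elements $X*Y$ and $x*y$.
Also, $\tau(w_{ij})\to\tau(e_i)\tau(f_j)$ by (C2).
Hence
\begin{align*}
 D(X*Y\,\|\,x*y)
 &\leqslant\sum_{i,j}\xi_i\tau(e_i)\,\zeta_j\tau(f_j)
 \Bigl(\log\frac{\xi_i}{x_i}+\log\frac{\zeta_j}{y_j}\Bigr)\\
 &=D(X\,\|\,x)\,\tau(Y)+\tau(X)\,D(Y\,\|\,y).
\end{align*}
Since $\tau(X)=\tau(Y)=1$, this is the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:flat} gives $\alpha,\beta\geqslant0$ and \eqref{eq:flat}, so only \eqref{eq:remainder} remains.

The trace is finite, and both the convolution and the continuous functional calculus are norm continuous.
Also, $x*y\neq0$ by (C2).
Both sides of \eqref{eq:remainder} are therefore norm continuous functions of the non-zero positive elements $x$ and $y$.
By the spectral theorem, we may assume that $x$ and $y$ are invertible and have finite spectrum.

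Three applications of Lemma~\ref{lem:gibbs} give
\begin{align*}
 \log\|x*y\|_r&\geqslant\Bigl(\frac1r-1\Bigr)H(Z)-D(Z\,\|\,x*y),\\
 \log\|x\|_p&=\Bigl(\frac1p-1\Bigr)H(X)-D(X\,\|\,x),\\
 \log\|y\|_q&=\Bigl(\frac1q-1\Bigr)H(Y)-D(Y\,\|\,y).
\end{align*}
Subtract the last two lines from the first.
By Lemma~\ref{lem:processing}, the relative entropies make a non-negative contribution, and so
\[
 \log\frac{\|x*y\|_r}{\|x\|_p\|y\|_q}
 \geqslant\Bigl(\frac1r-1\Bigr)H(Z)-\Bigl(\frac1p-1\Bigr)H(X)-\Bigl(\frac1q-1\Bigr)H(Y).
\]
Condition \eqref{eq:exponents} says that $1/r-1=(1/p-1)+(1/q-1)$, which turns this inequality into \eqref{eq:remainder}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equality}]
By \eqref{eq:remainder}, we have $\theta(\alpha+\beta)\leqslant\log(1+\varepsilon)\leqslant\varepsilon$.
The stability estimate now follows from \eqref{eq:flat}.

Suppose that equality holds in \eqref{eq:young}.
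Taking $\varepsilon=0$ gives $X=a^{-1}e$, $Y=a^{-1}f$ and $Z=a^{-1}g$, so each of $e,f,g$ has trace $a$.
Hence $x$ and $y$ are multiples of $e$ and $f$, and $x*y$ is a multiple of $X*Y=a^{-1}g$.

Conversely, suppose that $x$, $y$ and $x*y$ are multiples of projections $e,f,g$ of trace $a$.
After scaling, we may take $x=e$ and $y=f$.
Then (C2) forces $e*f=ag$, and
\[
 \|e*f\|_r=a^{1+1/r}=a^{1/p+1/q}=\|e\|_p\|f\|_q.\qedhere
\]
\end{proof}

\end{document}
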